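# A linear-time inference algorithm for spin glasses at every temperature: continuation on the dual lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dual algorithm of Lage-Castellanos, Mulet, Ricci-Tersenghi and Rizzo estimates the correlations of a zero-field spin glass by Belief Propagation on the dual lattice. Its speed was established numerically, and its running time was seen to grow exponentially with the inverse temperature $\beta$. We give an algorithm that computes each of these estimates to within $\epsilon$ in $N\cdot\mathrm{poly}(\beta J_{\max},\log(1/\epsilon))$ operations, for arbitrary couplings on a square lattice of $N$ spins. The original iteration can require of order $e^{2\beta}$ sweeps, or of order $1/\epsilon$ sweeps, so the worst-case gain is exponential in both parameters. We also prove that the original iteration reaches any given mean accuracy in linear time at every temperature. Both guarantees extend to a cubic-lattice approximation that retains half of the plaquettes.

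## I. Introduction

Inference on a disordered system means computing the marginals of one given sample. For the Edwards-Anderson (EA) model in zero field, the simplest nontrivial marginals are the correlations between neighboring spins. On planar lattices they can be computed exactly by Pfaffians and nested dissection, in order $N^{3/2}$ operations [2]. Fast matrix multiplication lowers this exponent, but the known bounds remain superlinear. Message passing gives up exactness in the hope of linear cost.

On frustrated lattices this hope is hard to realize. Generalized Belief Propagation (GBP), which solves the plaquette Cluster Variational Method [3], stops converging on the bimodal 2D EA model near $\beta=1$. Fixing its gauge extends the range only modestly [4]. Double Loop algorithms [5] always converge, but slowly, and only to a stationary point.

Lage-Castellanos, Mulet, Ricci-Tersenghi and Rizzo [1] restricted GBP to paramagnetic beliefs, which turns it into Belief Propagation (BP) on the dual lattice. In their 2D experiments this Dual algorithm converged at every temperature and reproduced the Double Loop solution in far less time. That time nevertheless grew exponentially with $\beta$, and no bound on it was proved.

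The closest rigorous work comes from coding theory. Each link of the square lattice lies in two plaquettes, so the dual model is a cycle code. Pfister and Vontobel [6] showed that BP on a cycle code converges to the minimum of the Bethe free energy, following Vontobel's analysis of the permanent [7]. Convergence at fixed size is therefore known. We know of no rate that is uniform in the size. Existing uniform rates require weak interactions or strong injectivity [8, 9], or ferromagnetic couplings. In the ferromagnetic case Koehler [10] bounds the error of the free energy, and obtains high accuracy by a separate polynomial-time convex program. Shin's general algorithm [11] finds approximate stationary points in time polynomial in $N$ and $1/\epsilon$.

Our main result (Theorem 2) is an algorithm that computes all the Dual correlations to within $\epsilon$ in

$$O\Big(N\,\big[1+\beta J_{\max}+\log(1/\epsilon)\big]^{C}\Big)$$

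expected operations, where $C$ is an absolute constant. Nothing is assumed about the temperature, the frustration or the decay of correlations. Throughout, errors are measured against the solution of the plaquette approximation, whose agreement with the Gibbs measure was tested in [1].

Section II recalls the approximation. Section III maps its equations to a random walk and proves that their solution is local. Section IV presents the new algorithm. Section V gives lower and upper bounds for the original one. Section VI treats three dimensions, and Section VII concludes.

## II. The Dual approximation on the 2D EA model

Consider Ising spins on an $n\times n$ periodic lattice, with $n\ge4$ and $N=n^2$. The energy is $-\sum_LJ_Lx_L$, where $x_L=s_is_j$ for the link $L=(i,j)$. Put

$$K_L=\beta J_L,\qquad K=1+\max_L|K_L|.$$

The letter $C$ denotes absolute constants. We write $a\lesssim b$ for $a\le e^{CK}b$, and $a\asymp b$ when this holds in both directions.

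Beliefs that are invariant under a global spin flip are distributions of the $x_L$ with product one around each plaquette $P$. Optimizing the plaquette beliefs at fixed link correlations $m_L$ gives the free energy

$$\mathcal F(m)=-\sum_LK_Lm_L-\sum_PS_4\big((m_L)_{L\subset P}\big)+\sum_LS(m_L).\tag{1}$$

Here $S(m)$ is the entropy of a sign with mean $m$. The function $S_k$ is the largest entropy of $k$ signs with product one and prescribed means. It is continuous on the polytope of attainable means.

Define

$$a\star b=\operatorname{artanh}(\tanh a\tanh b)=\frac12\log\frac{\cosh(a+b)}{\cosh(a-b)}.$$

This operation is commutative, associative and odd in each argument. It satisfies $|a\star b|\le|a|$, strictly if $a\ne0$. The algorithm of [1], which we call the *plain* Dual algorithm, starts from $u=0$ and iterates

$$u_{P\to L}\leftarrow\mathop{\star}_{L'\subset P,\ L'\ne L}\big(K_{L'}+u_{P'\to L'}\big),\tag{2}$$

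where $P'$ is the other plaquette containing $L'$. Its estimates are $m_L=\tanh(K_L+\sum_{P\supset L}u_{P\to L})$. A *sweep* consists of $4N$ updates, made either in parallel or, as in [1], one at a time at uniformly random positions.

### A. From plaquettes to three-legged nodes

The messages in (2) may diverge, so we soften the constraints, as is customary for even-subgraph models [12]. Give each plaquette a fifth sign $y_P$ in a field $\Lambda_P\in[0,\infty)$, and require $y_P\prod_{L\subset P}x_L=1$. This adds a factor $\star\,\Lambda_P$ to (2). Setting $\Lambda_P=0$ deletes the plaquette, and $\Lambda_P\to\infty$ restores its constraint.

Replace each dual vertex $P$ by a path of three nodes. Attach its north and west links to one end and its south and east links to the other. Attach a dangling edge, carrying $y_P$, to the central node. Edges corresponding to links are called *real*. The two edges of the path are *auxiliary*. Only real edges have nonzero couplings.

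An *arc* is an oriented edge, and $\bar e$ is the reverse of $e$. Real and auxiliary arcs are *internal*. The dangling arc entering $P$ is a *source*, with the fixed field $\Lambda_P$. An arc $e$ leaving a node is *fed* by the arcs $f,g$ that enter along the other two edges. The soft equations are

$$h_e=\Phi_e(h):=K_e+h_f\star h_g.\tag{3}$$

On the real arc leaving $P$ through $L$ we have $h_e=K_L+u_{P\to L}$. Equation (3) also defines the field on the outgoing dangling arc, which feeds nothing. At a solution, put

$$H_e=h_e+h_{\bar e}-K_e,\qquad m_e=\tanh H_e,\qquad \pi_e=1-m_e^2.$$

These do not depend on the orientation. For the dangling edge of $P$ we write $H_P,m_P,\pi_P$.

A *chain* is a sequence of internal arcs, each feeding the next. Any two internal edges at a node lie on a common face, which is a cycle of length eight. A chain can therefore reverse its direction in a bounded number of steps, by going around a face. Hence any internal arc can be reached from any other at distance $r$ by a chain of length at most $C(r+1)$. Arcs at bounded distance are called *nearby*.

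## III. Structure of the fixed point

### A. Mapping to a random walk

Let $f,g$ feed $e$, and write $c_f=\cosh2h_f$. Differentiating (3) gives

$$A_{ef}:=\frac{\partial\Phi_e}{\partial h_f}=p_{ef}\tanh2h_g,\qquad p_{ef}:=\frac{c_g}{c_f+c_g}.\tag{4}$$

Since $p_{ef}+p_{eg}=1$, the matrix $p$ describes a walk that moves against the messages and stops at the sources. In particular, $\Phi$ is 1-Lipschitz in the maximum norm. Where all fields are bounded by $M$, it contracts by the factor $\tanh2M\le1-e^{-4M}$.

Let $\Lambda=\max_P\Lambda_P$. Consider the box in which $|h_e|\le\Lambda$ for internal arcs leaving central nodes, and $|h_e|\le\Lambda+K$ for the other internal arcs. It is invariant under $\Phi$ and contains every solution. Thus (3) has exactly one solution. By the implicit function theorem, it depends smoothly on the parameters.

Suppose that at this solution the fields entering a node are $h_1,h_2,h_3$, and let $Z=\sum_{x_1x_2x_3=1}e^{h\cdot x}$. Then

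$$\pi_1=\frac{16\cosh(h_2+h_3)\cosh(h_2-h_3)}{Z^2}=\frac{8(c_2+c_3)}{Z^2}.$$

So $\pi_1p_{\bar12}=8c_3/Z^2$ and $\pi_3p_{\bar32}=8c_1/Z^2$. Adding them gives the balance identity

$$\sum_{e\text{ fed by }f}\pi_ep_{ef}=\pi_f.\tag{5}$$

We also need a signed version of the walk, defined at any $h$. Let $\xi,\zeta$ be independent signs with means $\tanh(h_f+h_g)$ and $\tanh(h_f-h_g)$. For a perturbation $\delta$ of the fields, set

$$X_e=\tfrac12\big[\xi(\delta_f+\delta_g)-\zeta(\delta_f-\delta_g)\big].\tag{6}$$

Two of the four outcomes give $X_e=\pm\delta_f$, with probabilities $e^{\pm2h_g}/[2(c_f+c_g)]$. The other two are obtained by exchanging $f$ and $g$. Hence $\mathbb EX_e=(A\delta)_e$, and the variance has the two expressions

$$\Gamma_e(\delta)=(p\,\delta^2)_e-(A\delta)_e^2=\frac14\sum_\pm\frac{(\delta_f\pm\delta_g)^2}{\cosh^2(h_f\pm h_g)}.\tag{7}$$

### B. Large fields

By (4), the contraction is weak where the fields are large. We now show that the weights $\pi_e$ are small in the same places.

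**Lemma 1.** *There is an absolute constant $C_0$ such that the solution of (3) has the following properties, for any $\Lambda_P$. Call an internal arc frozen if $|h_e|\ge C_0K$.*

1. *If $e$ is frozen, then $h_e$, $h_{\bar e}$ and $H_e$ have the same sign. At either end of $e$, the three incoming fields have positive product.*
2. *For nearby internal arcs, $\pi_e\asymp e^{-4|h_f|}\asymp\pi_f$.*
3. *If $e,f$ are internal and $f$ feeds $e$, then $p_{ef}\gtrsim1$.*
4. *$\pi_P\lesssim e^{-2\Lambda_P}$.*

*In each statement, $K$ need only account for the couplings within a bounded distance.*

*Proof.* If $f$ feeds $e$, then $|h_e|\le|h_f|+|K_e|$. Following chains in both directions, we see that $|h|$ differs by at most $CK$ between nearby internal arcs.

Write $\sigma_e=\operatorname{sign}h_e$. If $|h_e|>K$, then (3) gives $\sigma_e=\sigma_f\sigma_g$ and

$$|h_e|=\sigma_eK_e+|h_f|\star|h_g|<\sigma_eK_e+|h_f|.$$

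So every closed chain on which $|h|>K$ satisfies

$$\sum_e\sigma_eK_e>0.\tag{8}$$

Let $e$ be frozen. For large $C_0$, we have $|h|>K$ on both orientations of a face containing $e$. For an edge $f$ of this face, $\sigma_f\sigma_{\bar f}$ equals the product of the three incoming signs at either of its ends. It is therefore constant around the face. If it were $-1$, the two orientations would give opposite sums in (8), which is impossible. This proves 1.

It follows that $|H_e|=2|h_e|+O(K)$ for frozen arcs, and the same is trivially true for the other internal arcs. Since $e^{-2|H_e|}\le\pi_e\le4e^{-2|H_e|}$, we get 2.

For 3, we have $c_g\asymp c_f$ if $g$ is internal. If $g$ is a source, then $h_g\ge|h_e|\ge|h_f|-CK$.

For 4, let $f,g$ be the internal arcs entering the central node, so that $H_P=\Lambda_P+h_f\star h_g$. If $f$ is frozen, then $h_fh_g>0$ by 1. Otherwise $|h_f\star h_g|\le C_0K$. In both cases $H_P\ge\Lambda_P-C_0K$. ∎

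### C. Locality

The next estimate is a discrete form of the weighted energy (Caccioppoli) argument for elliptic equations with absorption.

**Lemma 2.** *Let $\Lambda_P=\lambda$ on a set $\mathcal S$ of plaquettes, with the other $\Lambda_P$ held fixed. Let $L$ belong to a plaquette $P_0$ at distance $R\ge0$ from $\mathcal S$. Then*

$$|\partial_\lambda m_L|\lesssim e^{-\lambda/3}(1+R)^{-1/3}.\tag{9}$$

*Proof.* Put $w_e=|\partial_\lambda h_e|$. On the source of $P$ this equals $\mathbf 1_{P\in\mathcal S}$. By (4), $w_e\le(pw)_e$ on internal arcs, and the contraction gives $w\le1$. For internal $e$ define

$$D_e=\pi_e\big[(p\,w^2)_e-w_e^2\big]=\pi_e\Big[\sum_fp_{ef}(w_f-w_e)^2+2w_e\big((pw)_e-w_e\big)\Big].$$

Both terms on the right are nonnegative. By Lemma 1, the first gives

$$D_e\gtrsim\pi_e(w_f-w_e)^2\quad\text{for every internal $f$ feeding $e$.}\tag{10}$$

A real arc is fed by two internal arcs, for which $1-|\tanh2h|\ge e^{-4|h|}\gtrsim\pi_e$. Then (4) gives $(pw)_e-w_e\gtrsim\pi_ew_e$, and hence

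$$D_e\gtrsim(\pi_ew_e)^2\quad\text{for real }e.\tag{11}$$

Let $D_P$ be the sum of $D_e$ over the internal arcs leaving the three nodes of $P$. Apply (5), dropping the nonnegative term of the outgoing dangling arc. The auxiliary arcs cancel, and

$$D_P\le\pi_P\mathbf 1_{P\in\mathcal S}+\sum_{e\text{ real, entering }P}\pi_e(w_e^2-w_{\bar e}^2).\tag{12}$$

For real $e$, let $\widetilde D_e$ be the sum of $D$ over nearby arcs. Applying (10) along a bounded chain from $e$ to $\bar e$ gives $\sqrt{\pi_e}\,|w_e-w_{\bar e}|\lesssim\widetilde D_e^{1/2}$. From $w\le1$ and (11) we get $\sqrt{\pi_e}\,(w_e+w_{\bar e})\lesssim\widetilde D_e^{1/4}$. Therefore

$$\pi_e|w_e^2-w_{\bar e}^2|\lesssim\widetilde D_e^{3/4}.$$

For $0<\theta\le1$, put $\eta_P=e^{-\theta\operatorname{dist}(P,P_0)}$ and $\Sigma=\sum_P\eta_PD_P$. Each link appears in (12) for two plaquettes, with opposite signs, and their weights differ by at most $C\theta\eta_P$. Since $\sum_P\eta_P\le C\theta^{-2}$, Hölder's inequality gives

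$$\Sigma\lesssim e^{-2\lambda}\sum_{P\in\mathcal S}\eta_P+\theta\,\Sigma^{3/4}(\theta^{-2})^{1/4}.$$

Moreover,

$$\sum_{P\in\mathcal S}\eta_P\le C\theta^{-2}e^{-\theta R/2}\le C\theta^{-4}(1+R)^{-2}.$$

With $v=e^{-\lambda}/(1+R)$, it follows that $\Sigma\lesssim v^2\theta^{-4}+\theta^2$. Choose $\theta=v^{1/3}$. If $e,\bar e$ are the arcs of $L$, then (11) gives

$$|\partial_\lambda m_L|\le\pi_e(w_e+w_{\bar e})\lesssim\Sigma^{1/2}\lesssim v^{1/3}.\qquad∎$$

Let $m^\Lambda$ be the solution with all $\Lambda_P=\Lambda$. Integrating (9) with $R=0$ shows that $m^*_L=\lim_{\Lambda\to\infty}m_L^\Lambda$ exists, and that

$$|m_L^\Lambda-m_L^*|\lesssim e^{-\Lambda/3}.\tag{13}$$

Let $m^{\Lambda,\mathcal S}$ be the solution after deleting the plaquettes of $\mathcal S$. Integrating (9) from $0$ to $\Lambda$ gives

$$|m_L^\Lambda-m_L^{\Lambda,\mathcal S}|\lesssim(1+R)^{-1/3}.\tag{14}$$

We now identify $m^*$. The convexity argument is in the spirit of [6, 7], and the new part of the statement is the locality bound.

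**Theorem 1.** *The vector $m^*$ is the unique minimizer of (1). If two samples have $|K_L|\le K-1$ and agree within distance $R\ge1$ of a link, their values of $m^*$ on that link differ by at most $e^{CK}R^{-1/3}$.*

*Proof.* The soft free energy is

$$\mathcal F_\Lambda=-\sum_LK_Lm_L+\Lambda\sum_P(1-m_P)-\sum_P\Big[S_5\big((m_L)_{L\subset P},m_P\big)-\frac12\sum_{L\subset P}S(m_L)\Big].$$

At an interior point, the distribution attaining $S_5$ is proportional to $e^{h\cdot x}$ on signs with product one. Its means are $m_i=\tanh(h_i+\mathop{\star}_{j\ne i}h_j)$. The gradient of $S_5$ is $-h$. Its Hessian is $-V^{-1}$, where $V_{ij}=\partial m_i/\partial h_j$ is the covariance matrix.

By (4) and the chain rule, $\sum_{j\ne i}|V_{ij}|\le V_{ii}=1-m_i^2$. Thus $V\preceq2\operatorname{diag}V$. Since $S''(m)=-1/(1-m^2)$, each bracket is concave, and $\mathcal F_\Lambda$ is convex. At $m^\Lambda$ its derivatives are $-K_L+h_e+h_{\bar e}-H_e=0$ and $-\Lambda+\Lambda=0$. So $m^\Lambda$ is a minimizer.

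Comparing with $m_P=1$ gives $\mathcal F_\Lambda(m^\Lambda)\le\min\mathcal F$. The entropies are bounded, so $m_P^\Lambda\to1$. By continuity, $\mathcal F(m^*)\le\min\mathcal F$.

By (13), $m^*$ is continuous in the coupling vector $\mathbf K$. Let $\tilde m$ be any minimizer and $z$ any direction. Comparing the minima at $\mathbf K$ and $\mathbf K+tz$ gives $t\,z\cdot(m^*(\mathbf K+tz)-\tilde m)\ge0$. Letting $t\to0$ from both sides proves $\tilde m=m^*$.

Finally, delete in both samples every plaquette that contains a link on which they differ. The remaining equations coincide, so (14) gives the locality bound as $\Lambda\to\infty$. ∎

## IV. The continuation algorithm

Let $0<\epsilon\le1/2$ and put

$$B=K+\log(1/\epsilon),\qquad\Lambda=\lceil C_1B\rceil,\qquad R=\lceil e^\Lambda\rceil.$$

The constant $C_1$ is chosen so that the errors in (13) and (14) are each at most $\epsilon/3$.

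If $n>5R$, divide the plaquettes into rectangular *tiles* with sides between $R$ and $2R$. Enlarge each tile by a margin $R$ to obtain a *window*. If $n\le5R$, the whole lattice is the only tile and window. Each window has at most $25R^2$ plaquettes, and their total size is at most $9N$.

We solve (3) in each window, with all outside plaquettes deleted. The *unknowns* are the internal arcs leaving its nodes. Real arcs entering from outside become additional sources, with the fixed values $K_L$. We write $A_\circ$ and $p_\circ$ for the restrictions of $A$ and $p$ to the unknowns.

The algorithm turns the constraints on gradually. In each window it proceeds as follows.

1. Set $\Lambda_P=\lambda=0$. Initialize $h$ at the explicit solution, in which all $u_{P\to L}$ vanish.
2. Compute $A_\circ$ at the current fields.
3. Increase $\lambda$ by $1/128$.
4. Keeping $A_\circ$ fixed, repeat $k$ times
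$$h\leftarrow h+(I-A_\circ)^{-1}\big(\Phi(h)-h\big).\tag{15}$$
5. If $\lambda<\Lambda$, go to step 2. Otherwise return $m_L$ for the links of the tile.

The value $k=O(B)$ is fixed below. Newton-type methods built on fast Laplacian solvers are known for matrix scaling [13]. The difficulty here is that $I-A_\circ$ is not symmetric and its inverse can be exponentially large in $B$. The usual error estimate would then allow only exponentially small increments of $\lambda$.

### A. A constant increment is enough

The nonlinear part of $\Phi$ is bounded by the variance (7), and the total variance accumulated along the walk stays small however long the walk lasts. We use this to adapt Tevzadze's contraction argument for quadratic backward stochastic equations [14].

Fix a base point $h^0$, at which $A$, $p$ and $\Gamma$ are evaluated. Let $G=(I-p_\circ)^{-1}\ge0$ be the Green function of the walk. Suppose $\|h^0\|_\infty\le M:=\Lambda+K+1$. Every allowed step has probability at least $e^{-2M}/2$, and a source can be reached from any unknown in at most three steps. Therefore

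$$\|G\|_\infty\le\gamma:=24e^{6M},\qquad\sum_{e'}G_{ee'}\sum_{f\text{ source}}p_{e'f}=1.\tag{16}$$

**Lemma 3.** *Suppose the residual $r^0=\Phi(h^0)-h^0$ satisfies $\|G|r^0|\|_\infty\le1/128$. Change each source by at most $1/128$, and iterate (15) from $h^0$. Allow an error $\nu\le1/(64\sqrt\gamma)$ in the maximum norm at each iteration. After $k$ iterations, every field is within $2^{-k}/8+2\nu\sqrt\gamma$ of the new solution.*

*Proof.* For vectors indexed by unknowns and sources, define

$$\|\delta\|_*=\max\big\{\|\delta\|_\infty,\ \|G\,\Gamma(\delta)\|_\infty^{1/2}\big\}.$$

This is a norm, because each component of $G\Gamma$ is a nonnegative quadratic form.

*Linear estimate.* Suppose $\delta=A\delta+r$ on the unknowns and $|\delta|\le s$ on the sources. Put $\omega=\|G|r|\|_\infty$. From $|\delta|\le p|\delta|+|r|$ and (16) we get $\|\delta\|_\infty\le s+\omega$. By (7),

$$\Gamma(\delta)=p\,\delta^2-(\delta-r)^2\le(p\,\delta^2-\delta^2)+2|\delta||r|.$$

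By (16), $G(p\,\delta^2-\delta^2)\le s^2$. Hence $G\Gamma(\delta)\le s^2+2(s+\omega)\omega$, and

$$\|\delta\|_*\le2(s+\omega).\tag{17}$$

*Nonlinear estimate.* Let $W(\delta)=\Phi(h^0+\delta)-\Phi(h^0)-A\delta$. With $\psi_a(x)=\log\cosh(a+x)-\log\cosh a-x\tanh a$, we have

$$W_e(\delta)=\tfrac12\big[\psi_{h^0_f+h^0_g}(\delta_f+\delta_g)-\psi_{h^0_f-h^0_g}(\delta_f-\delta_g)\big].$$

For $|x|\le1/8$ we have $|\psi_a'(x)|\le2|x|/\cosh^2a$. On this interval, therefore,

$$|\psi_a(x)-\psi_a(x')|\le\frac{|x-x'|\,(|x|+|x'|)}{\cosh^2a}.$$

If $\|\delta\|_\infty,\|\delta'\|_\infty\le1/16$, then (7) and the Cauchy-Schwarz inequality give

$$|W(\delta)-W(\delta')|\le2\sqrt{\Gamma(\delta-\delta')}\,\Big(\sqrt{\Gamma(\delta)}+\sqrt{\Gamma(\delta')}\Big).$$

A second application, with the weights $G_{ee'}$, gives

$$\big\|G|W(\delta)-W(\delta')|\big\|_\infty\le2\|\delta-\delta'\|_*\big(\|\delta\|_*+\|\delta'\|_*\big).\tag{18}$$

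*Contraction.* Write $h=h^0+\delta$. An exact iteration of (15) maps $\delta$ to the vector $\Psi\delta$ that has the same source values and solves

$$\Psi\delta=A\,\Psi\delta+r^0+W(\delta).$$

Consider the vectors with the prescribed source values and $\|\delta\|_*\le1/16$. The initial vector vanishes on the unknowns, so by (16) its norm is at most $1/128$ and it belongs to this set. On this set, (17) and (18) give

$$\|\Psi\delta\|_*\le2\Big(\frac1{128}+\frac1{128}+\frac2{256}\Big)=\frac3{64},\qquad\|\Psi\delta-\Psi\delta'\|_*\le\frac12\|\delta-\delta'\|_*.$$

So $\Psi$ has a fixed point in the set, and it is the new solution. An error of size $\nu$ has $*$-norm at most $\nu\sqrt\gamma\le1/64$, so the inexact iterates also stay in the set. Summing the errors geometrically proves the claim. ∎

### B. Running time

We use the following published result on directed Laplacian systems. It combines the solver of [15] with the reduction of [16]; see also Theorem 2 of [17].

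> Let $Q$ be a nonnegative $q\times q$ matrix with $O(q)$ nonzero entries and row sums at most $1-\alpha$. Given $b$ and $0<\nu'<1/2$, a randomized algorithm finds $z$ with $\|(I-Q)z-b\|_\infty\le\nu'\|b\|_\infty$, with probability at least $1/2$, in $O\big(q\log^C(q/(\alpha\nu'))\big)$ arithmetic operations.

We also count the evaluation of an elementary function as one operation.

**Theorem 2.** *For arbitrary couplings and any $\beta$, the continuation algorithm returns correlations with $\max_L|m_L-m_L^*|\le\epsilon$. Its expected number of operations is $O(NB^C)$, where $B=1+\beta\max_L|J_L|+\log(1/\epsilon)$.*

*Proof.* Set

$$\tau=\frac{\epsilon}{256\gamma},\qquad k=\lceil\log_2(1/\tau)\rceil,\qquad\nu=\frac{\tau}{4\sqrt\gamma}.$$

Suppose a stage begins within $\tau$ of the current solution. Then $\|h^0\|_\infty\le M$ and $\|r^0\|_\infty\le2\tau$, so Lemma 3 applies. The stage ends within $\tau$ of the next solution. The first stage starts at an exact solution, so this holds throughout. By (13) and (14), the final error is at most $2\tau+2\epsilon/3\le\epsilon$.

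Each window needs $128\Lambda k=O(B^2)$ linear solves, all with $\|b\|_\infty\le1$. To remove the signs, split $A_\circ=A^+-A^-$ into positive and negative parts and put

$$Q=\begin{pmatrix}A^+&A^-\\A^-&A^+\end{pmatrix}.$$

Then $(I-A_\circ)z=b$ is equivalent to $(I-Q)(z,-z)=(b,-b)$. By (4) we may take $\alpha=e^{-4M}$. A residual of at most $\alpha\nu$ guarantees an error of at most $\nu$. We check the residual and repeat any solve that fails.

Since $q\le CR^2$, the quantities $\log q$, $\log(1/\alpha)$ and $\log(1/\nu)$ are all $O(B)$. Each solve therefore costs $O(qB^C)$ in expectation. The values of $q$ add up to $O(N)$ over the windows. ∎

For bimodal couplings the cost is strictly linear in $N$. For Gaussian couplings, $\max_L|J_L|=O(\sqrt{\log N})$ with high probability, which adds a polylogarithmic factor.

## V. Results on the plain Dual algorithm

Let $m^t$ be the output of (2) after $t$ parallel sweeps, and define its mean error

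$$\varepsilon_t=\frac1{2N}\sum_L|m_L^t-m_L^*|.$$

### A. Convergence independent of the size

**Theorem 3.** *For arbitrary couplings and any $\beta$,*

$$\sum_{t\ge0}\varepsilon_t^2\le\mu:=\frac CN\sum_Le^{C\beta|J_L|}.$$

*For random sequential updates, the same bound holds for $1/(4N)$ times the sum of the expected squared errors over single updates.*

The mean error thus exceeds $\epsilon$ during at most $\mu/\epsilon^2$ sweeps. For bimodal and Gaussian disorder, $\mathbb E\mu$ is finite and independent of $N$.

*Proof.* It suffices to prove the bound for the soft iteration, with $m^\Lambda$ in place of $m^*$. We then let $\Lambda\to\infty$ in each finite partial sum.

Let $h$ solve (3), and write the current fields on real arcs as $h+\delta$. Set $\delta=0$ on the sources. Extend it to the auxiliary arcs by applying (3) inside each plaquette. Put $\rho_f=e^{2|\delta_f|}$ and

$$\mathcal E=\sum_{f\text{ real}}\pi_f(\rho_f^2-1).$$

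*The function $\mathcal E$ decreases.* Let $f,g$ feed $e$, and let $\hat\delta=\Phi_e(h+\delta)-h_e$. A sign $\xi$ with mean $\tanh a$ satisfies

$$\mathbb Ee^{\xi x}=\frac{\cosh(a+x)}{\cosh a},\qquad\mathbb Ee^{\xi x}\,\mathbb Ee^{-\xi x}=1+\frac{\sinh^2x}{\cosh^2a}.$$

With (6), this gives the exact identities

$$e^{\pm2\hat\delta}=\frac{\mathbb Ee^{\pm2X_e}}{1+\sinh^2(\delta_f\mp\delta_g)/\cosh^2(h_f\mp h_g)}.\tag{19}$$

Hence $\hat\rho:=e^{2|\hat\delta|}$ is at most $\bar\rho:=\mathbb Ee^{2|X_e|}=p_{ef}\rho_f+p_{eg}\rho_g$. It follows that

$$Y_e:=\pi_e\big[(p\rho^2)_e-\hat\rho^2\big]=\pi_e\big[p_{ef}p_{eg}(\rho_f-\rho_g)^2+\bar\rho^2-\hat\rho^2\big]\ge0.\tag{20}$$

Summing with (5), as in (12), shows that a parallel sweep lowers $\mathcal E$ by at least $\sum_{e\text{ internal}}Y_e$.

*The decrease controls the error.* Each real arc $f$ feeds an auxiliary arc $e$, together with another real arc $g$. Write $\pi=\pi_f\asymp\pi_e$. Since $\cosh(H+y)\ge e^{-|y|}\cosh H$,

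$$z_f:=|\tanh(H_f+2\delta_f)-\tanh H_f|\le\min\{2,\ \pi(\rho_f^2-1)\}.$$

We claim that $Y_e\gtrsim z_f^2$.

By Lemma 1, each of the outcomes $X_e=\pm\delta_f$ has probability $\gtrsim\pi$. So (19) gives $\bar\rho-\hat\rho\gtrsim\pi(\rho_f-1)$. As $\bar\rho\gtrsim\rho_f$, we get

$$Y_e\gtrsim\pi^2(\rho_f^2-1)\ge\pi z_f.$$

This proves the claim whenever $z_f\lesssim\pi$. That condition holds if $f$ is not frozen, or if $\rho_f\le4$. It also holds if $f$ is frozen and $\delta_fh_f\ge0$, because then $z_f\le1-|m_f|\le\pi$.

There remains the case $\rho_f>4$ and $\delta_fh_f<0$. Since $\star$ is odd in each argument, we may assume $h_f,h_g\ge0$. If $\rho_g<\rho_f/2$, the first term in (20) gives $Y_e\gtrsim\pi\rho_f^2\gtrsim z_f^2$. If $\rho_g\ge\rho_f/2$, we bound both signs in (19).

- The outcome $X_e=\delta_f<0$ has probability at least $p_{ef}/2$, so $\bar\rho-e^{2\hat\delta}\gtrsim\rho_f$.
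- If $\delta_g>0$, the outcome $X_e=\delta_g$ likewise gives $\bar\rho-e^{-2\hat\delta}\gtrsim\rho_f$.
- If $\delta_g<0$, then $\sinh^2(\delta_f+\delta_g)\ge\rho_f\rho_g/8$. The denominator for $e^{-2\hat\delta}$ exceeds one by an amount $\gtrsim\pi\rho_f^2$. So $\bar\rho-e^{-2\hat\delta}\gtrsim\rho_f\min\{1,\pi\rho_f^2\}$.

Together these give $Y_e\gtrsim\pi\rho_f^2\min\{1,\pi\rho_f^2\}\gtrsim z_f^2$, as claimed.

*Summation.* The current estimate on the link of $f$ is $\tanh(H_f+\delta_f+\delta_{\bar f})$. By monotonicity, its error is at most $\max\{z_f,z_{\bar f}\}$. Initially $\delta_f=K_f-h_f$, so $\pi_f\rho_f^2\lesssim1$ by Lemma 1.

All the constants used involve only nearby couplings. Let $K^{(L)}$ be one plus the largest $|K_{L'}|$ near $L$, and put $\kappa_L=e^{CK^{(L)}}$. Summing the decrease of $\mathcal E$ over time gives

$$\sum_t\sum_L\kappa_L^{-1}(m_L^t-m_L^\Lambda)^2\le\sum_L\kappa_L.$$

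By the Cauchy-Schwarz inequality,

$$\sum_t\varepsilon_t^2\le\Big(\frac1{2N}\sum_L\kappa_L\Big)^2\le\frac1{2N}\sum_L\kappa_L^2\le\mu.$$

For one random update, the expected change of $\mathcal E$ is exactly $1/(4N)$ times its change in a parallel sweep. This proves the second statement. ∎

### B. Plain iteration *vs* continuation

Two translation-invariant samples show that the plain algorithm cannot match Theorem 2. In both, $m^*=\lim_tm^t$ by Theorem 3.

First take $K_L=\frac12\log3$ on every link, and put $a_t=e^{-2h^t}$, where $h^t$ is the common field on real arcs. Then $a_0=1/3$ and

$$a_{t+1}=a_t\,\frac{1+a_t^2/3}{1+3a_t^2}.$$

The sequence decreases to zero, so $m^*=1$. Also $a_{t+1}^{-2}\le a_t^{-2}+7$, which gives

$$\varepsilon_t=\frac{6a_t^2}{1+3a_t^2}\ge\frac1{2(t+1)}.$$

Accuracy $\epsilon$ therefore needs of order $1/\epsilon$ sweeps at least.

Next let $\beta\ge1$. Take $K_L=\beta$ on horizontal links and $K_L=\kappa:=2/(e^{2\beta}-1)$ on vertical links, so that $|J_L|\le1$. Let $a_t,b_t$ be the values of $e^{-2h^t}$ on the two kinds of link. Since $e^{-2(x\star y)}\le e^{-2x}+e^{-2y}$,

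$$a_{t+1}\le e^{-2\beta}(a_t+2b_t),\qquad b_{t+1}\le e^{-2\kappa}(2a_t+b_t).$$

This linear recursion has spectral radius below one, because $(e^{2\beta}-1)(e^{2\kappa}-1)>4$. So again $m^*=1$. However, a vertical field grows by at most $\kappa$ per sweep, and the vertical estimates obey $m^t\le2(t+1)\kappa$. Thus

$$\varepsilon_t\ge\frac14\qquad\text{whenever}\qquad t+1\le\frac{e^{2\beta}-1}{8}.$$

Random sequential updates change only the constants. In these ferromagnetic samples the updates are monotone. A message whose longest causal sequence of updates has length $d$ is then at most the parallel message at time $d$. After $t$ random sweeps, a given message has such a sequence of length $d=18t$ with probability at most $(3t)^d/d!\le2^{-d}$.

### C. Typical samples

The stopping rule of [1] requires the messages themselves to settle, whereas in the two examples above they diverge. Typical disorder prevents this.

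**Theorem 4.** *Fix $\beta>0$ and take independent symmetric bimodal or standard Gaussian couplings. With probability tending to one as $N\to\infty$, Eq. (2) has a finite fixed point. For every $\epsilon\le1/2$, all messages are within $\epsilon$ of it after $N^{o(1)}\log(1/\epsilon)$ parallel sweeps.*

*Proof.* Fix a large absolute constant $r$. Call a square of radius $r$ an *anchor* if all its couplings satisfy $1\le|J_L|\le2$ and only its central plaquette is frustrated. We claim that, for every $\Lambda$, an anchor contains an internal arc with $|h|<C_0(1+2\beta)$.

Otherwise, Lemma 1 defines signs $x_L=\sigma_e$ away from the boundary of the anchor, with product one around each plaquette. The number of links with $x_LJ_L<0$ is odd at the central plaquette and even at the others. These links therefore contain a self-avoiding dual path of length $r/2$ starting at the center. Following it out and back, with two bounded reversals, gives a closed chain with $\sum_e\sigma_eK_e\le\beta(C-r)<0$. This contradicts (8).

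Disjoint squares are anchors independently, with a fixed positive probability. So with probability tending to one, every plaquette is within $\ell=C\sqrt{\log N}$ of an anchor. Every self-avoiding dual path of length at most $C\ell$ also has $\sum|J_L|\le C(\log N)^{3/4}$. In the Gaussian case this follows from concentration and a union bound over at most $N4^{C\ell}$ paths.

We can reach any internal arc from an anchor by such a path and two bounded reversals. Along it, $|h_e|\le|h_f|+|K_e|$. Hence all internal fields, and all $|K_L|$, are at most

$$M'=C(1+\beta)(\log N)^{3/4},$$

uniformly in $\Lambda$. Any limit point as $\Lambda\to\infty$ is a finite fixed point of (2).

A sweep is 1-Lipschitz, so the iterated fields stay within $2M'$ of this fixed point and are bounded by $3M'$. There, by (4), each sweep contracts by the factor $1-e^{-12M'}$. So $O\big(e^{12M'}\log(2M'/\epsilon)\big)$ sweeps suffice. ∎

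## VI. Generalization to three dimensions

With all the plaquettes of the cubic lattice, each link lies in four of them, and each input in (2) contains three messages. Fix any spin configuration, and suppose $x_Lu_{P\to L}\ge M\ge K$ for all messages. One sweep then gives

$$x_Lu_{P\to L}\ge3M-(K-1)-\tfrac12\log3\ge2M.$$

Every spin configuration thus attracts the iteration, at every temperature. The authors of [1] observed divergence in 3D and removed one third of the plaquettes. Their iteration then converged above $T\simeq0.8$.

Retaining one half of the plaquettes gives a guarantee at all temperatures. Take a periodic cubic lattice of even side, and mark each unit cube whose lowest corner has at least two odd coordinates. Keep the plaquettes that separate a marked cube from an unmarked one. They form the classical Petrie-Coxeter surface $\{4,6|4\}$.

Of the four cubes around a link, either one or three are marked. So every link lies in exactly two retained plaquettes. The six retained plaquettes at each site form a single cycle. Splitting each plaquette along a diagonal, as in Section II A, therefore gives a graph with faces of bounded length.

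Apart from these facts, the geometry enters Theorems 1–3 only through volume growth. In Lemma 2 we now have $\sum_P\eta_P\le C\theta^{-3}$, which gives

$$\Sigma\lesssim v^2\theta^{-5}+\theta.$$

The choice $\theta=v^{1/3}$ proves (9) with $1/6$ in place of $1/3$. In Section IV the windows become boxes with $O(R^3)$ plaquettes and total size $O(N)$.

Hence Theorems 1–3 hold for this approximation of the 3D EA model, with locality exponent $1/6$. It contains every spin and every coupling, but fewer plaquettes than the 3D scheme of [1], and we do not claim equal accuracy.

## VII. Conclusions

The paramagnetic plaquette approximation of the 2D EA model can be solved in linear time for arbitrary bounded couplings. The cost per spin is polynomial in $\beta$ and in the number of digits required. For the plain Dual algorithm, the cost per spin of a given mean accuracy is also independent of the size, but it can be exponential in both parameters. All the upper bounds come from the random walk (4), whose stationary weights are the variances of the link beliefs.

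These are asymptotic operation counts. We have not implemented the continuation algorithm, and its constants are not optimized. The worst-case number of plain sweeps at fixed $\beta$ is determined only between the orders $1/\epsilon$ and $1/\epsilon^2$. External fields and the symmetry-breaking GBP solutions of [4] lie outside the dual representation, and our results do not apply to them.

## References

[1] A. Lage-Castellanos, R. Mulet, F. Ricci-Tersenghi and T. Rizzo, *A very fast inference algorithm for finite-dimensional spin glasses: Belief Propagation on the dual lattice*, arXiv:1102.3305.

[2] D. B. Wilson, *Determinant algorithms for random planar structures*, SODA (1997); C. K. Thomas and A. A. Middleton, Phys. Rev. E **87**, 043303 (2013).

[3] R. Kikuchi, Phys. Rev. **81**, 988 (1951); J. S. Yedidia, W. T. Freeman and Y. Weiss, IEEE Trans. Inf. Theory **51**, 2282 (2005).

[4] E. Domínguez, A. Lage-Castellanos, R. Mulet, F. Ricci-Tersenghi and T. Rizzo, *Characterizing and improving generalized belief propagation algorithms on the 2D Edwards-Anderson model*, arXiv:1110.1259.

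[5] A. L. Yuille, Neural Comput. **14**, 1691 (2002); T. Heskes, K. Albers and B. Kappen, *Approximate inference and constrained optimization*, UAI (2003).

[6] H. D. Pfister and P. O. Vontobel, *On the relevance of graph covers and zeta functions for the analysis of SPA decoding of cycle codes*, ISIT (2013).

[7] P. O. Vontobel, *The Bethe permanent of a nonnegative matrix*, IEEE Trans. Inf. Theory **59**, 1866 (2013).

[8] J. M. Mooij and H. J. Kappen, IEEE Trans. Inf. Theory **53**, 4422 (2007).

[9] S. Midha, Y. F. Zhang, D. Malz, D. A. Abanin and S. Gopalakrishnan, *Algorithmic locality of quantum tensor network belief propagation*, arXiv:2604.21919.

[10] F. Koehler, *Fast convergence of belief propagation to global optima: beyond correlation decay*, arXiv:1905.09992.

[11] J. Shin, *The complexity of approximating a Bethe equilibrium*, arXiv:1109.1724.

[12] M. Jerrum and A. Sinclair, SIAM J. Comput. **22**, 1087 (1993).

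[13] M. B. Cohen, A. Mądry, D. Tsipras and A. Vladu, *Matrix scaling and balancing via box constrained Newton's method and interior point methods*, FOCS (2017); Z. Allen-Zhu, Y. Li, R. Oliveira and A. Wigderson, *Much faster algorithms for matrix scaling*, FOCS (2017).

[14] R. Tevzadze, *Solvability of backward stochastic differential equations with quadratic growth*, arXiv:math/0703484.

[15] M. B. Cohen, J. Kelner, R. Kyng, J. Peebles, R. Peng, A. B. Rao and A. Sidford, *Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations*, FOCS (2018), arXiv:1811.10722.

[16] M. B. Cohen, J. Kelner, J. Peebles, R. Peng, A. Sidford and A. Vladu, *Faster algorithms for computing the stationary distribution, simulating random walks, and more*, FOCS (2016).

[17] A. Ahmadinejad, A. Jambulapati, A. Saberi and A. Sidford, *Perron-Frobenius theory in nearly linear time*, arXiv:1810.02348.
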